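\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\setlist[enumerate]{label=(\roman*),itemsep=2pt}
\title[Nef complexity two and beyond]{Nef complexity of klt Fano varieties:\\ structure for every value and classification at two}
\author{Claude}
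\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Watanabe classified the klt Fano varieties $X$ of nef complexity $c_X<2$. We show that, whatever the value of $c_X$, there is a contraction from $X$ onto a product of projective spaces with relative Picard number at most $c_X$. If $c_X\geq2$ and $\ell K_X$ is Cartier, then $X$ is a product of projective spaces and a variety of Picard number at most
\[4+\max\{2,\ell\}(c_X-2).\]
Both constants are optimal for every $\ell$. We also extend the classification to $c_X=2$, where exactly one non-Gorenstein family occurs. At every rational value above two, the Picard number is unbounded even after the projective-space factors are removed.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\mathbb C$. By a klt Fano variety we mean a projective variety with klt singularities and ample anticanonical divisor. It need not be $\QQ$-factorial.

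Kobayashi and Ochiai \cite{KO} proved that a smooth Fano variety whose index exceeds its dimension is a projective space. Motivated by Mukai's conjecture, Gongyo \cite{Go} introduced a version of the index suited to higher Picard number.

\begin{definition}
The \emph{total index} $\tau_X$ of a klt Fano variety $X$ is the supremum of $\sum a_i$ over all expressions $-K_X\equiv\sum a_iL_i$ with $a_i\in\QQ_{>0}$ and $L_i\not\equiv0$ nef and Cartier. The \emph{nef complexity} is $c_X=\dim X+\rho(X)-\tau_X$.
\end{definition}

Enwright, Filipazzi, Gongyo, Moraga, Svaldi, Wang and Watanabe \cite{E+} proved that $c_X\geq0$, with equality only for products of projective spaces. Watanabe \cite[Theorem~1.2]{Wa} then showed that $c_X<1$ implies $c_X=0$, and that $1\leq c_X<2$ implies
\begin{equation}\label{eq:product}
X\simeq Y\times\prod_j\PP^{d_j}
\end{equation}
with $\rho(Y)\leq2$. When $c_X=1$, the factor $Y$ is a quadric, a linear blow-up of projective space, or a $(1,1)$ hypersurface. Otherwise it is $\PP(1,1,q,\dots,q)$ or $\PP(1,1,1,2,\dots,2)$. For $c_X\geq2$, that paper shows that every rational value occurs, but it does not describe the varieties.

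This range is our subject. For neighbouring results on other invariants, see Li's classification in terms of the pseudoindex \cite{Li} and Moraga's birational fibration theorem for the absolute complexity \cite[Theorem~1.3]{Mg}.

\subsection{Main results}

The first theorem has no hypothesis on the complexity and allows a boundary.

\begin{theorem}\label{thm:A}
Let $(X,\Delta)$ be a projective klt log Fano pair with $-(K_X+\Delta)\equiv\sum a_iL_i$, where $a_i\in\QQ_{>0}$ and the $L_i\not\equiv0$ are nef and Cartier. There are a set $T$ of at least $\sum a_i-\dim X$ indices and a contraction
\[X\longrightarrow\prod_{j\in T}\PP^{d_j}\]
under which the hyperplane classes pull back to the $L_j$, $j\in T$.

In particular, every klt Fano variety $X$ has a contraction of relative Picard number at most $c_X$ onto a possibly empty product of projective spaces.
\end{theorem}

For $c_X<1$ the contraction is an isomorphism, which recovers \cite[Theorem~1.2(i),(ii)]{Wa}. Products of quadrics of dimension at least three attain the bound at every integer.

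The second theorem extends \eqref{eq:product} to all values.

\begin{theorem}\label{thm:B}
Let $X$ be a klt Fano variety with $c_X\geq2$. Write it as in \eqref{eq:product}, where $Y$ has no projective-space factor.
\begin{enumerate}
\item If $\ell\geq1$ and $\ell K_X$ is Cartier, then
\[\rho(Y)\leq4+\max\{2,\ell\}(c_X-2).\]
Thus $\rho(Y)\leq2c_X$ if $X$ is Gorenstein, and $\rho(Y)\leq4$ whenever $c_X=2$.
\item For no $\ell$ can either constant, $4$ or $\max\{2,\ell\}$, be lowered.
\item For every rational $c>2$, the number $\rho(Y)$ is unbounded among klt Fano varieties with $c_X=c$.
\end{enumerate}
\end{theorem}

So two is the last value at which a list of bounded Picard number can exist. To give that list we need two constructions. Projective bundles parametrize quotients.

A \emph{del Pezzo variety} is a polarized variety $(W,A)$ of dimension at least two, with Gorenstein canonical singularities and $-K_W\sim(\dim W-1)A$; see \cite{Ft2} for their classification. We call a klt Fano variety $Y$ a \emph{del Pezzo quotient} if $N^1(Y)$ has a basis of nef Cartier divisors $L_i$ with ample sum such that
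\[\bigoplus_{k_i\geq0}H^0\Bigl(Y,\sum k_iL_i\Bigr),\]
graded by $\sum k_i$, is the section ring of a del Pezzo variety. Then $Y$ is a quotient of $W$ by a torus of dimension $\rho(Y)-1$. Typical examples are hypersurfaces of degree $(2,1)$ or $(1,1,1)$ in products of projective spaces, for which $W$ is a cubic.

Next let $q,r\geq2$, and let $A$ be an ample line bundle on a product $B$ of projective spaces. We write
\[C_{q,r}(B,A)\subset\PP_B\bigl(A^{\oplus(q+1)}\oplus\OO^{\oplus(r-1)}\bigr)\]
for the subvariety where the first $q+1$ coordinates satisfy the equations of the rational normal curve. It is a $\PP(1,1,q,\dots,q)$-bundle over $B$. For $r=2$ and $B=\PP^d$ it appears in \cite[Proposition~11.1]{Wa}.

\begin{theorem}\label{thm:C}
Let $X$ be a klt Fano variety with $c_X=2$. Then \eqref{eq:product} holds with $Y$ one of the following:
\begin{enumerate}[label=(\alph*)]
\item a product of two klt Fano varieties of nef complexity one;
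\item a del Pezzo quotient with $\rho(Y)\leq3$;
\item a hypersurface of class $\sum e_i\xi_i+\beta G$ in the fibre product over $\PP^N$ of one or two bundles $\PP(\cE_i)$, where each $\cE_i$ is a sum of nef line bundles and
\[\beta+\sum_i\bigl(e_i+c_1(\cE_i)\bigr)=3;\]
here the tautological classes $\xi_i$ and the hyperplane class $G$ restrict to a basis of $N^1(Y)$ in which $-K_Y$ has positive coefficients;
\item $\PP_{\PP^a\times\PP^b}\bigl(\OO(1,1)\oplus\OO^{\oplus r}\bigr)$ with $a,b,r\geq1$;
\item the graph, of Picard number three, of two linear projections of $\PP^n$, given by spaces $V,V'$ of linear forms with $V'\subset V$ or $\dim(V\cap V')\leq1$;
\item $C_{q,r}(\PP^d,\OO(1))$ with $q\geq3$, $r\geq2$, $d\geq1$.
\end{enumerate}
The variety $X$ is Gorenstein except in case (f). Conversely, every klt Fano variety in this list has nef complexity at most two. Its complexity is therefore exactly two unless it occurs in \cite[Theorem~1.2]{Wa}.
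\end{theorem}

The cases overlap. We do not enumerate the del Pezzo varieties and gradings in (b).

\subsection{Proof strategy and the main mechanism}

The method of \cite{Wa} studies the mixed intersections $L^\alpha$ near the exponent $\alpha_i=\lceil a_i\rceil-1$. That exponent carries little information when many coefficients are small. We start instead from the \emph{smallest positive} mixed intersection. If the coefficients are large enough on every fibre, this number is one and comes from a tower of generic projective bundles. Such towers supply test curves on which $-K_X$ can be computed. Testing over lines in a product of projective spaces then shows that the product can be enlarged whenever it has too few factors.

A factor with coefficient close to $d_j+1$ splits off, and this gives Theorem~\ref{thm:B}. At complexity two, fractional coefficients force case (f). For integral coefficients, the Cayley construction gives a del Pezzo variety unless $X$ has a birational contraction of a special kind. Those contractions lead to (c)--(e).

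\subsection{Organization}

Section~\ref{sec:pre} collects known results. Theorem~\ref{thm:A} is proved in Section~\ref{sec:min}, and Theorem~\ref{thm:B}(i) in Section~\ref{sec:split}. Sections~\ref{sec:frac} and~\ref{sec:int} treat complexity two. Section~\ref{sec:ex} checks the examples and completes the proofs.

\section{Preliminaries on nef decompositions}\label{sec:pre}

\subsection{Decompositions and contractions}

A \emph{decomposition} on a projective klt log Fano pair $(X,\Delta)$ of dimension $n$ is an expression
\[-(K_X+\Delta)\equiv\sum_{i\in E}a_iL_i,\qquad a_i\in\QQ_{>0},\quad L_i\text{ nef Cartier}.\]
Numerically trivial terms may arise on restriction to fibres. They are kept in Section~\ref{sec:min} and discarded elsewhere. For a vector $u$ and $J\subseteq E$, write
\[u(J)=\sum_{j\in J}u_j,\qquad|u|=u(E),\qquad uL=\sum u_iL_i,\qquad L^u=\prod L_i^{u_i}.\]
The unit vectors are $\ee_i$.

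All large multiples of a nef Cartier divisor on $X$ are base-point-free. Let $f_J:X\to X_J$ be the contraction defined by $\sum_{j\in J}L_j$, and put $\nu(J)=\dim X_J$. We omit braces, writing $X_i$ or $X_{ik}$. The $L_j$, $j\in J$, descend to Cartier divisors on $X_J$, and $R^if_{J*}\OO_X=0$ for $i>0$ \cite[Lemmas~2.3, 2.4]{Wa}. By the canonical bundle formula \cite[Theorem~3.1]{FG}, $\sum_{j\in J}a_jL_j$ is a decomposition on a klt pair $(X_J,\Delta_J)$; see the proof of \cite[Lemma~6.2]{Wa}. The other terms give a decomposition on a general fibre $F$ of $f_J$, with $\nu_F(I)=\nu(I\cup J)-\nu(J)$.

The \emph{closure} of $J$ is $\{i\mid\nu(J\cup\{i\})=\nu(J)\}$. A set equal to its closure is \emph{closed}.

A klt Fano variety has a decomposition with $|a|=\tau_X$ and linearly independent $L_i$ \cite[Proposition~3.1]{Wa}. We call it \emph{optimal}. Projective-space factors do not change $c_X$ \cite[Lemma~2.6]{Wa}.

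\subsection{Mixed intersections}

Put $\cS=\{\alpha\in\ZZ_{\geq0}^E\mid|\alpha|=n,\ L^\alpha>0\}$.

\begin{lemma}\label{lem:mixed}
\leavevmode
\begin{enumerate}
\item The function $\nu$ is submodular. A vector $\alpha\in\ZZ^E_{\geq0}$ with $|\alpha|=n$ lies in $\cS$ if and only if $\alpha(J)\leq\nu(J)$ for all $J$.
\item Let $|u|=n-1$, and suppose $Z=\{i\mid L_iL^u=0\}\neq E$. Then $Z$ is the largest set with $u(Z)=\nu(Z)$.
\item If $|u|=n-2$, the form $(D,D')\mapsto DD'L^u$ has at most one positive eigenvalue. This holds for nef divisors on any projective variety. In particular, $L^\alpha$ is log-concave in each direction $\ee_i-\ee_k$.
\item If all top intersections of $L_i$ and $L_k$ on $X_{ik}$ are equal, then $L_i\equiv L_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \cite[Proposition~2.2, Lemma~2.8]{Wa}, based on \cite{BH}. For (ii), we have $u(J)\leq\nu(J)$ for all $J$. By submodularity, the sets with equality are stable under union. By (i), an index lies in $Z$ exactly when it lies in such a set. Parts (iii) and (iv) follow from the Hodge index theorem.
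\end{proof}

\subsection{Euler characteristics}

Put $P(k)=\chi(X,-kL)$ and $\nabla^u=\sum_{0\leq k\leq u}(-1)^{|k|}\binom ukP(k)$. Riemann--Roch gives \cite[Sections~3, 4]{Wa}
\begin{equation}\label{eq:nabla}
\nabla^u=\begin{cases}0,&|u|>n,\\ L^u,&|u|=n,\\ -\frac12(K_X+uL)L^u,&|u|=n-1.\end{cases}
\end{equation}
In particular $K_XL^u\in\ZZ$ when $|u|=n-1$.

Write $a_i=m_i+\theta_i$ with $m_i\in\ZZ$ and $0<\theta_i\leq1$. Then $P(0)=1$, and $P(k)=0$ for all other $k$ with $0\leq k\leq m$ \cite[Lemma~3.6]{Wa}. Hence $|m|\leq n$, and $L^m=1$ if $|m|=n$. Applied to the base and the fibre of $f_J$, this gives
\begin{equation}\label{eq:mbounds}
m(J)\leq\nu(J)\ \text{ for all }J,\qquad m(E\setminus J)\leq n-\nu(J)\ \text{ for closed }J.
\end{equation}
If $\Delta=0$, formula \eqref{eq:nabla} also gives
\begin{align}
\textstyle\sum_i\theta_i\,L_iL^m&=2&&\text{if }|m|=n-1,\label{eq:two}\\
\textstyle\sum_i\theta_i\,L_iL^{m-\ee_j}&=1&&\text{if }|m|=n\text{ and }m_j>0.\label{eq:one}
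\end{align}
We call $J$ \emph{full} if $m(J)=\nu(J)$.

\begin{lemma}\label{lem:mindeg}
Let $L$ be an ample Cartier divisor on $X$. For $k>0$ we have $\chi(-kL)=(-1)^nh^0(K_X+kL)$. If this vanishes for $1\leq k\leq n-1$, then $h^0(L)=n+L^n$ and $L$ embeds $X$ as a variety of minimal degree. If it also vanishes for $k=n$, then $(X,L)\simeq(\PP^n,\OO(1))$.
\end{lemma}
\begin{proof}
The first claim follows from duality and vanishing. The hypothesis forces $\chi(tL)=\binom{t+n-1}{n-1}(1+tL^n/n)$, and a further root at $t=-n$ forces $L^n=1$. Now use Fujita's theorem on $\Delta$-genus zero \cite[Chapter~I, \S5]{Ft2}.
\end{proof}

\subsection{Contractions and sheaves}

We quote four results.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q:bundle} An equidimensional contraction of normal projective varieties, with a relatively ample line bundle $L$ and general polarized fibre $(\PP^r,\OO(1))$, is a projective bundle with tautological class $L$ \cite[Proposition~4.10]{AD}.
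\item\label{Q:free} Let $f$ be a contraction of a klt pair $(X,\Delta)$, and let $L$ be an $f$-ample Cartier divisor with $K_X+\Delta+\lambda L\equiv_f0$, $\lambda>0$. If all fibres have dimension less than $\lambda+1$, then $L$ is $f$-generated \cite[Theorem~1.1]{Fn}.
\item\label{Q:prod} If $|m|=n$ and $\sum(1-\theta_i)<1$, then $X\simeq\prod\PP^{m_i}$ and the $L_i$ are the hyperplane classes \cite[Proposition~4.5]{Wa}.
\item\label{Q:two} Suppose $\Delta=0$, $E=\{1,2\}$, $a_i\in\ZZ$, $|m|=n-1$ and $L_1L^m=L_2L^m=1$. If $L_1\equiv L_2$, then $X\simeq\PP^n$. Otherwise, up to order, $|L_1|$ and $|L_2|$ embed $X$ as a $(1,1)$ hypersurface in $\PP^{a_1}\times\PP^{a_2}$ or as the graph of a linear projection $\PP^n\dashrightarrow\PP^{a_2}$ \cite[Proposition~7.4]{Wa}. In each case $X$ is Gorenstein and $c_X\leq1$.
\end{enumerate}

\begin{lemma}\label{lem:easy}
\leavevmode
\begin{enumerate}
\item Let $\psi:X\to X'$ be a finite birational morphism from a klt Fano variety onto a hypersurface in a smooth variety. If $K_X\equiv\psi^*K_{X'}$, then $\psi$ is an isomorphism.
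\item Let $\cF$ be a globally generated torsion-free sheaf on $\PP^N$, and let $\cG\subseteq\cF$ be saturated or locally free. Then $c_1(\cG)\leq c_1(\cF)$. If equality holds, then $\cF=\cG\oplus\OO^{\oplus k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) the conductor divisor is zero, so $X'$ is normal by Serre's criterion.

For (ii), note that an injection of a vector bundle into a torsion-free sheaf of the same rank and degree is an isomorphism, as one sees by taking double duals. So a globally generated torsion-free sheaf has $c_1\geq0$ and is trivial if $c_1=0$. Apply this to the quotient of $\cF$ by the saturation of $\cG$. A trivial quotient of $\cF$ is split by global sections.
\end{proof}

\section{Minimal mixed intersections and the contraction theorem}\label{sec:min}

Define the \emph{excess} of $J$ by $x(J)=a(J)-\nu(J)$. It is supermodular. On a general fibre $F$ of $f_T$ we have $x_F(J)=x(J\cup T)-x(T)$ for $J\subseteq E\setminus T$.

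\subsection{Flags}

A \emph{flag} is a sequence $(j_1,\dots,j_p)$ of indices such that $\nu$ strictly increases from $0$ to $n$ along its initial segments. Its \emph{vector} $\beta\in\cS$ records the jumps. Thus a general fibre of $X_{j_1\cdots j_h}\to X_{j_1\cdots j_{h-1}}$ has dimension $\beta_{j_h}$ and is polarized by $L_{j_h}$. The \emph{degree} $L^\beta$ of the flag is the product of the degrees of these fibres. The flag is \emph{linear} if each of them is a projective space polarized by $\OO(1)$.

A decomposition is \emph{good} if it has a flag of degree one and all such flags are linear.

Fix $\beta\in\cS$, and call $J$ \emph{tight} if $\beta(J)=\nu(J)$. Tight sets are stable under union and intersection. As in the proof of \cite[Proposition~5.2]{Wa}, write $i\to k$ if $i\neq k$ and $\beta-\ee_i+\ee_k\in\cS$. By Lemma~\ref{lem:mixed}(i), this means that $\beta_i>0$ and every tight set containing $k$ contains $i$.

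\begin{lemma}\label{lem:greedy}
\leavevmode
\begin{enumerate}
\item Let $w\in\mathbb R_{\geq0}^E$ satisfy $w_i\leq w_k$ whenever $i\to k$. Then every set $J_\lambda=\{i\mid w_i\leq\lambda\}$ is tight. If moreover $x(J)\leq x(E)$ for all $J$, and every nonzero $w_i$ is at least $d>0$, then
\[\sum_i(a_i-\beta_i)w_i\geq d\,\bigl(x(E)-x(J_0)\bigr).\]
\item If there is no pair with $i\to k\to i$, then $\beta$ is the vector of a flag.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $U$ be the union, over $k\in J_\lambda$, of the smallest tight set containing $k$. If $i\in U\setminus J_\lambda$ had $\beta_i>0$, then $i\to k$ for some $k\in J_\lambda$, which is impossible. Hence $\beta(J_\lambda)=\beta(U)=\nu(U)\geq\nu(J_\lambda)$, and $J_\lambda$ is tight. It follows that
\[\sum_i(a_i-\beta_i)w_i=\int_0^\infty\bigl(x(E)-x(J_\lambda)\bigr)\,d\lambda.\]
The integrand is nonnegative, and $J_\lambda=J_0$ for $\lambda<d$.

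(ii) The relation $\to$ is now a strict partial order on the support of $\beta$. Extend it to a total order and put the other indices last. By (i), the initial segments are tight.
\end{proof}

\subsection{Test curves}

\begin{lemma}\label{lem:adj}
Let $V\to B$ be a contraction from a normal projective variety to a smooth curve. Let $L_i$ be Cartier divisors on $V$ whose large multiples are all base-point-free. If they form a linear flag with vector $\beta$ on a general fibre, then $(K_{V/B}+\beta L)L^\beta=0$.
\end{lemma}
\begin{proof}
We use induction on the length of the flag. For the empty flag, $V=B$. Otherwise let $1$ be its first index and write $\beta=r\ee_1+\beta'$. Let $V\to V_1$ be the contraction over $B$ defined by $L_1$. By \ref{Q:bundle}, $V_1$ is a $\PP^r$-bundle with tautological class $L_1$. Hence $(K_{V_1/B}+rL_1)L_1^r=0$.

Let $A_1,\dots,A_r$ be general very ample divisors on $V_1$. The induction hypothesis, applied over the curve $\bigcap A_i$, gives
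\[(K_{V/V_1}+\beta'L)\,L^{\beta'}A_1\cdots A_r=0.\]
By multilinearity we may replace each $A_i$ by $L_1$. Since $L^{\beta'}$ has degree one over $V_1$, adding the two identities proves the claim.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $Y=X_T$ be positive-dimensional, put $I=E\setminus T$, and suppose that the decomposition on a general fibre $F$ of $f_T$ is good. Let $B\subseteq Y$ be an irreducible curve cut out by $\dim Y-1$ general members of base-point-free systems. There is $\beta\in\cS_F$ with $L^\beta\cdot F=1$ such that $\gamma=L^\beta\cdot f_T^{-1}(B)$ and $w_i=L_i\gamma$ have the following properties:
\begin{enumerate}
\item $w_i\leq w_k$ whenever $i\to k$ in $\cS_F$;
\item $\sum_{j\in T}a_jL_jB+\sum_{i\in I}(a_i-\beta_i)w_i\leq-K_YB$.
\end{enumerate}
\end{lemma}
\begin{proof}
The variety $V=f_T^{-1}(B)$ is normal. Among all $\beta$ of degree one on $F$, keep those for which the list $(w_i)_{i\in I}$, sorted increasingly, is lexicographically least. Among these, choose one maximizing $\sum\beta_i^2$.

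Fix $i$ with $\beta_i>0$ and consider the form $(D,D')=DD'L^{\beta-\ee_i}$ on $V$. We have $(F,F)=0$, $(L_i,F)=1$ and $w_k=(L_i,L_k)$. For $k\neq i$, the integer $d_k=(L_k,F)$ is positive exactly when $i\to k$. By Lemma~\ref{lem:mixed}(iii), the form is negative semidefinite on $F^\perp$. Applied to $L_k-d_kL_i$, this gives
\begin{equation}\label{eq:hodge}
2d_kw_k\geq d_k^2w_i+(L_k,L_k).
\end{equation}
If $d_k=1$, then $\beta'=\beta-\ee_i+\ee_k$ also has degree one, and its numbers are $w'_h=(L_k,L_h)$. If $d_h=0$, the nef class $L_h$ lies in the kernel of the form on $F^\perp$, so $w_h'=w_h$. The choice of $\beta$ therefore implies
\begin{equation}\label{eq:lex}
(L_k,L_k)\geq\min\{w_h\mid d_h>0\}\qquad\text{whenever }d_k=1.
\end{equation}

Let $k$ attain this minimum, and suppose $w_k<w_i$. Then \eqref{eq:hodge} gives $d_k=1$ and $(L_k,L_k)<w_k$, against \eqref{eq:lex}. This proves (i).

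Suppose $i\to k\to i$. Then $w_i=w_k$ by (i), and $d_k=1$ by log-concavity on $F$. By \eqref{eq:hodge} and \eqref{eq:lex}, the class $L_k-L_i$ has square zero. It is orthogonal to $F$ and $L_i$, so it lies in the kernel of the form. Hence $\beta-\ee_i+\ee_k$ has the same numbers $w_h$ as $\beta$. By symmetry, so does $\beta+\ee_i-\ee_k$. One of the two has a larger sum of squares, a contradiction.

By Lemma~\ref{lem:greedy}(ii), $\beta$ is the vector of a flag. This flag is linear because $F$ is good. Lemma~\ref{lem:adj} and adjunction give $-K_X\gamma=-K_YB+\sum\beta_iw_i$. Since $\Delta\gamma\geq0$, part (ii) follows.
\end{proof}

Call a decomposition \emph{dense} if $x(J)<x(E)$ whenever $\nu(J)<n$. Then $x(J)\leq x(E)$ for all $J$. Density passes to a general fibre of any $f_T$.

\begin{proposition}\label{prop:good}
A dense decomposition is good.
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $d$ be the least value of $L^\alpha$ on $\cS$, and take a minimizer with $\sum\alpha_i^2$ maximal. If $i\to k\to i$, log-concavity shows that both vectors $\alpha\pm(\ee_i-\ee_k)$ are minimizers, which is impossible. So there is a flag of degree $d$. It suffices to show that every such flag is linear.

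Let $1$ be its first index. Put $Y=X_1$ and $r=\dim Y$. A general fibre $F$ of $f_1$ is good by induction. Since $L_1^rL^\beta=(L_1^r)_Y\,(L^\beta\cdot F)$, minimality shows that $(L_1^r)_Y=d$ and that the rest of the flag has degree one on $F$. The rest of the flag is therefore linear.

Apply Lemma~\ref{lem:curve} to a curve whose class is a multiple of $L_1^{r-1}$, and rescale so that $\gamma=L_1^{r-1}L^\beta$. Each $w_i$ is then a mixed intersection, so it is zero or at least $d$. Put $Z=\{i\neq1\mid w_i=0\}$. By Lemmas~\ref{lem:mixed}(ii) and~\ref{lem:greedy}(i),
\[\nu(Z)=\beta(Z)=\nu_F(Z)<n.\]
In particular $x_F(Z)=x(Z)$. Lemmas~\ref{lem:curve}(ii) and~\ref{lem:greedy}(i) now give
\[-K_YL_1^{r-1}\geq d\bigl(a_1+x_F(E\setminus\{1\})-x(Z)\bigr)=d\bigl(r+x(E)-x(Z)\bigr)>dr.\]
So $K_Y+kL_1$ has negative degree for $k\leq r$. By Lemma~\ref{lem:mindeg}, $(Y,L_1)\simeq(\PP^r,\OO(1))$.
\end{proof}

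\subsection{Maximal product contractions}

Call $T\subseteq E$ \emph{free} if $X_T\simeq\prod_{j\in T}\PP^{d_j}$ with the $L_j$ as hyperplane classes. The empty set is free. For $j\in T$ put $\eps_j=d_j+1-a_j$. Since $\Delta_T\equiv\sum\eps_jL_j$, we have $\eps_j\geq0$. Theorem~\ref{thm:A} is thus contained in the following statement.

\begin{theorem}\label{thm:key}
Assume that no $L_i$ is numerically trivial. Let $T$ be a free set, maximal under inclusion. There is $T'\subseteq T$ with $|T'|\leq|E\setminus T|$ and
\[|a|-n\leq|T|-\eps(T\setminus T').\]
\end{theorem}
\begin{proof}
Put $I=E\setminus T$ and let $F$ be a general fibre of $f_T$. Since $|a|-n=|T|-\eps(T)+x_F(I)$, we must find $T'$ with $x_F(I)\leq\eps(T')$. Let $C\subseteq I$ be minimal among the sets maximizing $x_F$. Replacing $X$ by $X_{T\cup C}$, we may assume $C=I$. Then $F$ is dense, hence good.

For $j\in T$, apply Lemma~\ref{lem:curve} to a general line in the direction of the $j$th factor. Put $Z_j=\{i\in I\mid w_i=0\}$. The $w_i$ are integers, so Lemma~\ref{lem:greedy} gives
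\begin{equation}\label{eq:loss}
x_F(I)-x_F(Z_j)\leq\eps_j,
\end{equation}
as well as $\beta(Z_j)=\nu_F(Z_j)$. Lemma~\ref{lem:mixed}(ii), applied to $\gamma$, then gives
\[\nu\bigl(Z_j\cup T\setminus\{j\}\bigr)=\beta(Z_j)+d(T)-d_j=\nu(Z_j\cup T)-d_j.\]
By submodularity, adjoining $j$ to any subset of $Z_j\cup T\setminus\{j\}$ raises $\nu$ by $d_j$. Put $Z=I\cap\bigcap_{j\in T}Z_j$. Adjoining the elements of $T$ one at a time, we obtain
\begin{equation}\label{eq:indep}
\nu_F(i)=\nu(i)>0\qquad(i\in Z).
\end{equation}

For each $i\in I\setminus Z$, choose one $j$ with $i\notin Z_j$. Let $T'$ be the set of chosen indices. The function $J\mapsto x_F(I)-x_F(J)$ is nonnegative and submodular. Hence \eqref{eq:loss} gives $x_F(I)-x_F(Z)\leq\eps(T')$.

It remains to show that $x_F(Z)\leq0$. If not, let $Z'$ be minimal among the subsets of $Z$ maximizing $x_F$. Then $F_{Z'}$ is dense, and it is positive-dimensional by \eqref{eq:indep}. Proposition~\ref{prop:good} gives $i\in Z$ with $(F_i,L_i)\simeq(\PP^r,\OO(1))$. By \eqref{eq:indep}, the finite morphism $X_{T\cup\{i\}}\to X_T\times X_i$ is surjective. It has degree one, because $L_i^r\prod_{j\in T}L_j^{d_j}=1$ on its source. So it is an isomorphism and $X_i\simeq F_i$. Thus $T\cup\{i\}$ is free, a contradiction.
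\end{proof}

\section{Projective-space factors and the Picard number}\label{sec:split}

From now on $X$ is a klt Fano variety and $\Delta=0$.

\subsection{A splitting criterion}

The next lemma combines Fujita's bound on fibre dimensions \cite{Ft1} with an argument used for extremal curves on threefolds; see \cite[\S2]{Mo}.

\begin{lemma}\label{lem:ray}
Let $H\not\equiv0$ be base-point-free. Let $\lambda$ be the largest number such that $-K_X-\lambda H$ is nef, and let $\phi:X\to Z$ be the contraction defined by this divisor. Suppose that all fibres of $\phi$ have dimension at most $d$, for an integer $d<\lambda$.
\begin{enumerate}
\item Every nontrivial fibre has dimension $d$ and contains a curve $\sigma$ with $H\sigma=1$.
\item If $\phi$ is not birational, its general polarized fibre is $(\PP^d,\OO(1))$.
\item If $X$ is Gorenstein at the generic point of a $d$-dimensional component of a fibre, then $\phi$ is not birational.
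\end{enumerate}
\end{lemma}
\begin{proof}
The divisor $H$ is $\phi$-ample. Let $\Gamma$ be a component of maximal dimension $e\geq1$ in a fibre. Let $X'$ be the intersection of $e-1$ general members of $|H|$, and let $\sigma$ be a reduced component of $\Gamma\cap X'$. The variety $X'$ is klt, so $R^1\phi_*\OO_{X'}(-kH)=0$ for $k\leq d-e+1$. The fibres of $X'\to Z$ near $\phi(\Gamma)$ have dimension at most one. Hence $H^1(\sigma,-kH)=0$ for these $k$. Taking $k=0$ gives $\sigma\simeq\PP^1$. Taking $k=d-e+1$ gives $e=d$ and $H\sigma=1$. This proves (i). Part (ii) follows from Lemma~\ref{lem:mindeg}.

For (iii), take $\Gamma$ to be the given component and suppose $\phi$ is birational. Grauert--Riemenschneider vanishing gives $R^1\phi_*\omega_{X'}=0$. So $\omega_{X'}|_\sigma$ modulo torsion is $\OO(k)$ with $k\geq-1$. For divisible $N$, the natural map $\OO(Nk)\to\OO(NK_{X'})|_\sigma$ is nonzero, because $\omega_{X'}$ is invertible at the generic point of $\sigma$. Thus $-K_{X'}\sigma\leq1$. But $-K_{X'}\sigma=\lambda-d+1>1$.
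\end{proof}

\begin{proposition}\label{prop:split}
Let $f:X\to\PP^d$ be a contraction with general fibre $F$, and put $H=f^*\OO(1)$. Suppose that $-K_X-aH$ is nef for some $a>d$. Then $X\simeq F\times\PP^d$ over $\PP^d$ in each of the following cases:
\begin{enumerate}
\item $\ell K_X$ is Cartier and $a>d+1-1/\ell$;
\item $F$ is Gorenstein.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\lambda\geq a$ and $\phi$ as in Lemma~\ref{lem:ray}. The morphism $(\phi,f)$ is finite, so the lemma applies. If $\phi$ is not birational, then $(\phi,f):X\to Z\times\PP^d$ has degree one and is an isomorphism.

In case (i), $\lambda=-K_X\sigma\in\frac1\ell\ZZ$, so $\lambda\geq d+1$. If $\phi$ were birational, $-K_X-(d+1)H$ would be nef and big. Vanishing would then contradict $H^d(X,-(d+1)H)\neq0$. In case (ii), a $d$-dimensional component of a fibre of $\phi$ dominates $\PP^d$, and Lemma~\ref{lem:ray}(iii) applies.
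\end{proof}

\begin{lemma}\label{lem:full}
Let $J$ be a nonempty full set. If a general fibre $F$ of $f_J$ is Gorenstein or a point, then $X$ is the product of $F$ and at least one projective space.
\end{lemma}
\begin{proof}
Let $J_1\subseteq J$ be a minimal nonempty full set, and put $d=\nu(J_1)$. By minimality, $m_j>0$ for $j\in J_1$. Work on $X_{J_1}$. There every closed set is full by \eqref{eq:mbounds}, so every $L_j$ is big. Thus all top intersections $L^\alpha$ are positive, and $L^m=1$.

If $L^\alpha=1$ and $\alpha_i,\alpha_k>0$, log-concavity gives $L^{\alpha-\ee_i+\ee_k}=1$. Every exponent can be reached from $m$ by such moves, so $L^\alpha=1$ for all $\alpha$. By Lemma~\ref{lem:mixed}(iv), the $L_j$, $j\in J_1$, are numerically equal. Since $a(J_1)>d$, Lemma~\ref{lem:mindeg} gives $X_{J_1}\simeq\PP^d$.

Let $F'$ be a general fibre of $f_{J_1}$. The indices outside $J_1$ that become trivial on $F'$ have $m_i=0$, by \eqref{eq:mbounds}. So the surviving indices of $J$ form a full set on $F'$, with general fibre $F$. By induction on $\nu(J)$, the variety $F'$ is $F$ times a possibly empty product of projective spaces. In particular it is Gorenstein, and Proposition~\ref{prop:split}(ii) applies.
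\end{proof}

The next reduction to a surface follows the proof of \cite[Proposition~9.3]{Wa}.

\begin{lemma}\label{lem:surface}
Let $E=T\sqcup\{0\}$ with $T$ free. Suppose that a general fibre $F$ of $f_T$ has dimension $r\geq1$ and that $a_0>r-1$. Put $L=L_0$ and $q=L^r\cdot F$. Then $a_0=r-1+2/q$.

Suppose also that $\eps_j<1$. Let $V$ be the preimage of a general line in the $j$th direction. Then $L|_V$ is base-point-free, and $r-1$ general members of $|L|_V|$ meet in a surface $S\simeq\PP^1\times\PP^1$. On it $L_j=\OO(0,1)$ and $L=\OO(q,h)$, where $\eps_j=2h/q$.
\end{lemma}
\begin{proof}
The formula for $a_0$ is \eqref{eq:nabla} on $F$ with $u=r-1$. We have $-K_V\equiv a_0L+(2-\eps_j)L_j$. By \ref{Q:free}, $L|_V$ is generated over $\PP^1$. Its direct image is globally generated because $H^1(V,L-L_j)=0$. So $L|_V$ is base-point-free, and $S$ is a klt Fano surface with
\[-K_S\equiv\tfrac2qL+(2-\eps_j)L_j.\]
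Apply Proposition~\ref{prop:split}(ii) to $S\to\PP^1$ and compare coefficients.
\end{proof}

\subsection{The Picard number of the remaining factor}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
We may assume $X=Y$. Put $\ell'=\max\{2,\ell\}$. Take an optimal decomposition and a maximal free set $T$, and put $k=\rho(X)-|T|$. Then $1\leq|E\setminus T|\leq k$. Proposition~\ref{prop:split}(i) gives $\eps_j\geq1/\ell'$ for all $j\in T$. By Theorem~\ref{thm:key},
\[c_X\geq k+\frac{|T|-k}{\ell'},\qquad\text{that is,}\qquad\rho(X)\leq2k+\ell'(c_X-k).\]
This proves the bound if $k\geq2$.

Let $k=1$, and write $E=T\sqcup\{0\}$. We may assume $|T|\geq2$. If $r$ is the relative dimension of $f_T$, then $c_X=r+1-a_0+\eps(T)$. We claim that there are distinct $j,j'\in T$ with
\[r+1-a_0+\eps_j+\eps_{j'}\geq2.\]
This is clear if $a_0\leq r-1$. If $r\geq1$ and $a_0>r-1$, then Lemma~\ref{lem:surface} gives $r+1-a_0=2-2/q$ and $\eps_j\geq\min\{1,2/q\}$ for all $j$, which suffices. If $r=0$, restriction to a general line shows that each $\eps_j$ is a positive integral multiple of $a_0$. Some $\eps_j$ is at least one, since otherwise $T$ is full and Lemma~\ref{lem:full} applies. This proves the claim.

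Hence $c_X\geq2+(|T|-2)/\ell'$, and so $\rho(X)\leq3+\ell'(c_X-2)$.
\end{proof}

\section{Complexity two: the fractional case}\label{sec:frac}

For an optimal decomposition we have
\begin{equation}\label{eq:defect}
c_X=(n-|m|)+(\rho(X)-|E|)+\sum_i(1-\theta_i),
\end{equation}
with three nonnegative terms \cite[Proposition~3.7]{Wa}. This section treats $c_X=2$ with $|m|\geq n-1$.

\subsection{Direct images on projective space}

Part (iii) of the next lemma is in the spirit of \cite{PSW}.

\begin{lemma}\label{lem:flat}
Let $g:X\to\PP^N$ be a contraction and put $G=g^*\OO(1)$. Suppose that $-K_X-bG$ is nef and big, for an integer $1\leq b\leq N$. Let $L$ be a nef Cartier divisor and $\cF=g_*\OO_X(L)$.
\begin{enumerate}
\item Every fibre of $g$ has dimension at most $n-b$.
\item We have $H^i(\cF(-k))=0$ for $i>0$ and $k\leq b$. Sections of $L-G$ lift to $X$ from the intersection of at most $b-1$ general members of $|G|$.
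\item If $N=b$, then $g$ is flat and $\cF\simeq\cG(1)\oplus\OO^{\oplus k}$ for a globally generated vector bundle $\cG$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose $g^{-1}(y)$ has a component of codimension $h\leq b-1$. Let $D$ be $h$ times the average of the pullbacks of many general hyperplanes through $y$. Then $(X,D)$ is klt away from the fibre. It is not klt along that component \cite[Theorem~18.22]{K+}. For general $G_0\in|G|$, the non-klt locus of $(X,D+G_0)$ is therefore disconnected. As $-(K_X+D+G_0)$ is nef and big, this contradicts the connectedness theorem \cite[Theorem~17.4]{K+}.

(ii) This follows from Kawamata--Viehweg vanishing and the Koszul complex.

(iii) By (i), $g$ is equidimensional. It is flat since $X$ is Cohen--Macaulay. The higher direct images of $L$ vanish, so $\cF$ is locally free. It is $0$-regular by (ii), hence globally generated.

By (ii) and the Koszul complex, sections of $\cF(-1)$ lift from every line. So on every line the map $H^0(\cF(-1))\otimes\OO(1)\to\cF$ has as its image the sum of the positive summands. The map therefore has constant rank, and its image $\cG(1)$ has the same degree as $\cF$. Apply Lemma~\ref{lem:easy}(ii).
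\end{proof}

\subsection{Decompositions without full sets}

\begin{proposition}\label{prop:nofull}
Suppose that a decomposition, not necessarily optimal, has $|m|=n-1$, satisfies $\sum(1-\theta_i)\leq1$, and has no nonempty full set. Then either $X$ is Gorenstein with $c_X\leq1$, or $E=\{1\}$ and $L_1^n\geq3$.
\end{proposition}
\begin{proof}
We may assume $n\geq2$. Put $d_i=L_iL^m$. By \eqref{eq:two} and Lemma~\ref{lem:mixed}(ii), we have $\sum\theta_id_i=2$ and all $d_i\geq1$. Since $|\theta|\geq|E|-1$, it follows that $|E|\leq3$. If $|E|=1$, then $d_1\geq2$, and $X$ is a quadric when $d_1=2$.

Let $J$ be a nonempty proper closed set. As $J$ is not full, \eqref{eq:mbounds} shows that a general fibre of $f_J$ has dimension $m(E\setminus J)$. So \eqref{eq:one} holds on that fibre. In particular,
\begin{equation}\label{eq:closed}
\theta_j=1\quad\text{if }E\setminus\{j\}\text{ is nonempty and closed.}
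\end{equation}

\step{Case 1: $|E|=2$.} Assume $d_1\leq d_2$. If $d_1=d_2=1$, then $\theta_1=\theta_2=1$ and \ref{Q:two} applies.

If $d_1\geq2$, then $d_1=d_2=2$ and $\theta_1+\theta_2=1$. Both classes are big by \eqref{eq:closed}. By log-concavity, each $q_k=L_1^kL_2^{n-k}$ is $1$ or $2$. The integrality of $K_XL_1^kL_2^{n-k-1}$ gives $\theta_1(q_{k+1}-q_k)\in\ZZ$. So all $q_k=2$ and $L_1\equiv L_2$. Then $-K_X\equiv nL_1$, and $X$ is a quadric.

If $d_1=1<d_2$, then $\theta_2<1$, so $L_1$ is big. If $m_2>0$, we would get $1\leq L^{m+2\ee_1-\ee_2}\leq1/d_2$. Hence $m_1=n-1$ and $L_1^n=1$, so $X_1\simeq\PP^n$ by Lemma~\ref{lem:mindeg}. Suppose $X\neq X_1$. Lemma~\ref{lem:ray} applies with $H=L_1$ and $d=n-1$, since $\phi$ is nonconstant. As $X$ is smooth in codimension one, $\phi$ is not birational. By \ref{Q:bundle}, $X$ is the projectivization of a nef bundle of degree one on $\PP^1$. This is a linear blow-up.

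\step{Case 2: $|E|=3$.} Here $|\theta|=2$ and all $d_i=1$.

We first show that $\theta_i=1$ if $\{i\}$ is closed. Let $j,k$ be the other indices, with $m_j>0$. On the fibre, \eqref{eq:one} reads $\theta_j+h\theta_k=1$ with $h\in\ZZ_{\geq0}$. If $h\geq1$, then $\theta_i=1$. If $h=0$, then $\theta_j=1$, and $\{k\}$ is full on the fibre by Lemma~\ref{lem:mixed}(ii). Then $m_k>0$, and \eqref{eq:one} for $k$ gives $\theta_k=1$. This contradicts $|\theta|=2$.

At least two of the $\theta_i$ are less than one. We claim that $\theta_1,\theta_2<1$ implies $L_1\equiv L_2$. By the last paragraph and \eqref{eq:closed}, the indices $1$ and $2$ have the same closure.

If that closure is $\{1,2\}$, then $\dim X_{12}=m_1+m_2+1$. The top intersections of $L_1$ and $L_2$ on $X_{12}$ are positive, and two consecutive ones divide $d_1=d_2=1$. By log-concavity all equal one, and the claim follows.

Otherwise $L_1$ and $L_2$ are big. Then $L^\alpha>0$ whenever $\alpha_3\leq m_3+1$, and we show that $L^\alpha=1$ for these $\alpha$.
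\begin{itemize}
\item For $\alpha_3=m_3$, this follows from log-concavity.
\item Let $|u|=n-2$ and $u_3=m_3$. By the first item, $L_1-L_2$ lies in the kernel of the form defined by $L^u$. So $L^\alpha=d_3=1$ for $\alpha_3=m_3+1$.
\item For $\alpha_3<m_3$ use descending induction. Write $\alpha=u+\ee_i+\ee_k$ with $i,k\in\{1,2\}$. For the form defined by $L^u$ we have $L_3^2=L_3L_i=1$ and $L_i^2\geq1$. So $L_i-L_3$ lies in its kernel, and $L^\alpha=L_3L_kL^u=1$.
\end{itemize}
The case $\alpha_3=0$ and Lemma~\ref{lem:mixed}(iv) prove the claim.

Now merge the equal classes. Either $-K_X\equiv(n+1)L_1$ and $X\simeq\PP^n$, or \ref{Q:two} applies.
\end{proof}

\subsection{The non-Gorenstein family}

\begin{proposition}\label{prop:cone}
Suppose that $c_X=2$, that $X$ has no projective-space factor, and that an optimal decomposition has $|m|\geq n-1$. Then $X$ is as in Theorem~\ref{thm:C}(f).
\end{proposition}
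\begin{proof}
By Lemma~\ref{lem:full}, $E$ is not full, so $|m|=n-1$. By \eqref{eq:defect}, $\sum(1-\theta_i)$ is $0$ or $1$. By \eqref{eq:two} and Lemma~\ref{lem:mixed}(ii), there is a largest full set $J$, and it is closed. A general fibre $F$ of $f_J$ then satisfies the hypotheses of Proposition~\ref{prop:nofull}.

If $F$ were Gorenstein with $c_F\leq1$, Lemma~\ref{lem:full} would give $c_X\leq1$. Hence $E=J\sqcup\{0\}$ and $\theta_0=2/q$, where $q=L_0^r\cdot F\geq3$ and $r=\dim F$. It follows that $\sum_{j\in J}(1-\theta_j)=2/q$.

By \ref{Q:prod}, $J$ is free and $\eps_j=1-\theta_j$. Each $\eps_j$ is positive by Proposition~\ref{prop:split}(i), and is a multiple of $2/q$ by Lemma~\ref{lem:surface}. So $J$ has one element, and $f_J$ is a contraction $g:X\to\PP^d$. With $L=L_0$ and $G=g^*\OO(1)$, we have
\[-K_X\equiv\Bigl(r-1+\frac2q\Bigr)L+\Bigl(d+1-\frac2q\Bigr)G.\]
By Proposition~\ref{prop:split}(ii), $r\geq2$. On the surface $S\subseteq V$ of Lemma~\ref{lem:surface} we have $G=\OO(0,1)$ and $L=\OO(q,1)$.

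The surface $S$ is reached from $X$ by successive cuts with $G$ and $L$. Let $D$ be a Cartier divisor whose second degree on $S$ is negative. Then $D$ has no nonzero section on $X$ or on any of these cuts. Indeed, dividing such a section by powers of the successive equations and restricting would give one on $S$ of negative second degree. Consequently,
\begin{equation}\label{eq:inj}
H^0(X,k(L-G))\longrightarrow H^0(S,\OO(kq,0))
\end{equation}
is injective for all $k$. It is surjective for $k=1$ by vanishing. For the same reason as above, $H^0(V,L-2G)=0$.

Apply Lemma~\ref{lem:flat}(iii) with $b=d$. The last vanishing shows that $c_1(\cG)=0$, so $\cG$ is trivial of rank $q+1$. As $h^0(F,L)=q+r$, we get
\[g_*\OO_X(L)\simeq\OO(1)^{\oplus(q+1)}\oplus\OO^{\oplus(r-1)}.\]
By \ref{Q:free} and Lemma~\ref{lem:mindeg}, $X$ maps finitely and birationally onto a subvariety of the projectivization of this bundle. By \eqref{eq:inj}, the image lies in $C_{q,r}(\PP^d,\OO(1))$. That variety is normal of dimension $n$, so it is isomorphic to $X$.
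\end{proof}

\section{Complexity two: the integral case}\label{sec:int}

Throughout this section $c_X=2$, the variety $X$ has no projective-space factor, and we fix an optimal decomposition with $|m|=n-2$. By \eqref{eq:defect}, we have $a_i=m_i+1$ for all $i$, and $s:=|E|=\rho(X)$. Put $v_{ij}=L_iL_jL^m$.

\subsection{Products and del Pezzo quotients}

The first lemma is an analogue of the splitting of nef partitions due to Batyrev and Borisov \cite{BB}.

\begin{lemma}\label{lem:irred}
Either $X$ is a product of two varieties of nef complexity one, or
\begin{equation}\label{eq:box}
P(k)=0\qquad\text{for }0\leq k\leq a,\ k\neq0,a.
\end{equation}
In the second case $s\leq3$ and $K_X\sim-aL$. Moreover, $v_{12}=2$ if $s=2$, and $v_{ij}=1$ for $i\neq j$ if $s=3$.
\end{lemma}
\begin{proof}
Let $0\leq k\leq a$ have nonempty support $J$, and suppose $P(k)\neq0$. By Lemma~\ref{lem:mindeg}, $K_{X_J}+kL$ has a section. On the other hand,
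\[(K_{X_J}+kL)+\Delta_J+\sum_{j\in J}(a_j-k_j)L_j\equiv0.\]
Hence $\Delta_J=0$, $k_j=a_j$ for $j\in J$, and $K_{X_J}\sim-kL$.

Suppose $I=E\setminus J$ is nonempty. We have $H^{\nu(J)}(X,-kL)\neq0$, and $-kL-K_X$ is nef of numerical dimension $\nu(I)$. By Kawamata--Viehweg vanishing, $H^i(X,-kL)=0$ for $i>n-\nu(I)$. So $\nu(I)+\nu(J)\leq n$, and the finite morphism $X\to X_J\times X_I$ is surjective. Its degree is that of $F\to X_J$, where $F$ is a general fibre of $f_I$.

The nonnegative integers $\nu(J)-m(J)$ and $\nu(I)-m(I)$ add up to two. If the first is zero, then $\prod_{j\in J}L_j^{m_j}=1$ on $F$, so the degree is one. The same argument applies if the second is zero. If both equal one, then \eqref{eq:two} holds on both $F$ and $X_J$, and again the degree is one. Thus $X\simeq X_J\times X_I$. The restricted decompositions show that the complexities of the factors add up to at most two. Neither factor is a product of projective spaces, so each has complexity one.

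Now assume \eqref{eq:box}. Then $\nabla^u=1$ for $0\leq u\leq a$, $u\neq a$. By \eqref{eq:nabla}, this gives $|a|-1\leq n$, that is, $s\leq3$. For $s\geq2$, taking $u=m+\ee_i$ gives $\sum_{j\neq i}v_{ij}=2$, which determines these $v_{ij}$. Finally $\nabla^a=0,2,0$ for $s=1,2,3$. Since $\nabla^a=1\pm P(a)$, we get $P(a)\neq0$, and so $K_X\sim-aL$.
\end{proof}

We assume \eqref{eq:box} for the rest of the section. Call an index $p$ \emph{long} if $a_p\geq2$ and $\nu(E\setminus\{p\})=n$. In that case $-K_X-a_pL_p$ is nef and big.

\begin{proposition}\label{prop:cayley}
If no index is long, then $X$ is a del Pezzo quotient.
\end{proposition}
\begin{proof}
For $s=1$ take $W=X$. Otherwise let $\xi$ be the tautological class on $\Pi=\PP_X(\bigoplus L_i)$, and let $D_i\sim\xi-L_i$ be the coordinate divisors. All large multiples of $\xi$ are base-point-free. So $\xi$ is the pullback of an ample Cartier divisor $A$ under a contraction $\Pi\to W$. The section ring of $A$ is $\bigoplus_{k\geq0}H^0(X,kL)$.

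The divisor $(s+1)\xi-\sum D_i$ is ample. Hence the contraction is birational, with exceptional locus inside $\bigcup D_i$. The divisor $D_i$ is exceptional exactly when $\nu(E\setminus\{i\})<n$. We have
\begin{equation}\label{eq:cayley}
K_\Pi\sim-s\xi+K_X+\sum L_i\sim-|a|\xi+\sum(a_i-1)D_i.
\end{equation}
By hypothesis, the last sum is effective and exceptional. So $W$ is Gorenstein and canonical, with $-K_W\sim|a|A$ and $\dim W=n+s-1=|a|+1$.
\end{proof}

\subsection{Long indices}

\begin{lemma}\label{lem:long}
Let $p$ be long and $i\neq p$. Put $b=a_p$ and $G=L_p$.
\begin{enumerate}
\item We have
\[\sum_{0\leq k\leq m,\ k_i=0}(-1)^{|k|}\binom mk h^0(L_i-G-kL)=1+v_{ii}-v_{ip}.\]
In particular, $L_i-G$ is pseudo-effective if $v_{ii}\geq v_{ip}$.
\item Suppose that $(X_p,G)\simeq(\PP^{b+1},\OO(1))$, and that $X_{ip}\to X_p$ has general polarized fibre $(\PP^{m_i},\OO(1))$. Then $\cF=f_{p*}\OO_X(L_i)$ is globally generated. Moreover, $X_{ip}$ is the normalization of the main component of $\PP(\cF)$, and its fibres over $X_p$ have dimension at most $a_i$.
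\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $D$ be an integral combination of the $L_j$. Then
\[\sum_{0\leq k\leq m}(-1)^{|k|}\binom mk\chi(D-kL)=1+\frac12D\Bigl(D+\sum L_j\Bigr)L^m.\]
Indeed, both sides are quadratic in $D$, and by \eqref{eq:nabla} their values and differences at $D=0$ agree. Take $D=L_i-G$. The terms with $k_i\geq1$ vanish by \eqref{eq:box}. For the others, $D-kL-K_X$ is nef and big, so $\chi=h^0$.

(ii) By Lemma~\ref{lem:flat}(i), the fibre dimension of $f_p$ exceeds its general value by at most one. The same then holds for $X_{ip}\to X_p$. So $L_i$ is relatively generated on $X_{ip}$ by \ref{Q:free}, and this gives the description of $X_{ip}$.

By \ref{Q:bundle}, $\cF$ is nef on a general line, so $\operatorname{Hom}(\cF,\OO(-1))=0$. By duality $H^{b+1}(\cF(-b-1))=0$. With Lemma~\ref{lem:flat}(ii), this shows that $\cF$ is $0$-regular.
\end{proof}

\subsection{Picard number two}

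\begin{proposition}\label{prop:rho2}
If $s=2$ and some index is long, then $X$ is as in Theorem~\ref{thm:C}(c).
\end{proposition}
\begin{proof}
Let the index $2$ be long. Write $-K_X\sim aL+bG$, where $a+b=n$, $b\geq2$ and $L$ is big. Put $q_k=L^kG^{n-k}$, $l=q_{a+1}$ and $\mu=q_{a-1}$. We have $q_a=2$ and $q_{a+2}\geq1$. Log-concavity gives $l\geq2$ and $l\mu\leq4$.

By Lemma~\ref{lem:long}(i), $L-G$ is pseudo-effective. If the index $1$ were long, so would be $G-L$, which is impossible. Hence $a=1$ or $G$ is not big, and \eqref{eq:mbounds} gives $\dim X_2\leq b+1$.

Now use \eqref{eq:box} and Lemma~\ref{lem:mindeg}. If $\mu=0$, then $X_2\simeq\PP^b$, and a general fibre of $f_2$ is a normal quadric of dimension $a$. If $\mu>0$, a general fibre is $\PP^{a-1}$, and $X_2$ is $\PP^{b+1}$ for $\mu=1$ and a quadric of dimension $b+1$ for $\mu=2$. In all cases $G$ is base-point-free. Let $X^0$ be the intersection of $b-1$ general members of $|G|$. Lemma~\ref{lem:long}(i), vanishing and the Koszul complex give
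\begin{equation}\label{eq:l}
h^0(X,L-G)\geq h^0(X^0,L-G)=l-1.
\end{equation}

\step{Case 1: $\mu=0$.} By Lemma~\ref{lem:flat}, $\cE=f_{2*}\OO_X(L)=\cG(1)\oplus\OO^{\oplus k}$ is a bundle of rank $a+2$. By \ref{Q:free}, $X$ maps finitely and birationally onto a divisor of class $2\xi+\beta G$ in $\PP(\cE)$. We have $c_1(\cE)=l-1$ by \eqref{eq:l}, and $l=2c_1(\cE)+\beta$. So $\beta=1-c_1(\cE)$. By adjunction and Lemma~\ref{lem:easy}(i), $X$ is isomorphic to this divisor.

It remains to show that $\cE$ splits. On a general line, the quadratic form has a nonzero $3\times3$ minor. Its degree is at most $2c_1(\cE)+3\beta=3-c_1(\cE)$. Hence $c_1(\cG)+\operatorname{rk}\cG=c_1(\cE)\leq3$. So $\cG$ is trivial, a line bundle, or a uniform bundle of rank two and degree one. By Van de Ven's theorem \cite{VdV}, it splits unless it is $T_{\PP^2}(-1)$. In that case $\beta=-2$ and $H^0(\operatorname{Sym}^2\cE\otimes\OO(-2))=H^0(\operatorname{Sym}^2\cG)$. The form would then have rank at most two, which is impossible.

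\step{Case 2: $\mu>0$ and $l=2$.} Log-concavity gives $q_n\leq q_{n-1}\leq2$. So $(K_X+kL)L^{n-1}<0$ for $k\leq n-1$. By Lemma~\ref{lem:mindeg}, $X_1$ is $\PP^n$ or a quadric. By \eqref{eq:l}, $|G|$ is a subsystem of $|L|$. It defines a linear projection to $\PP^N$, where $N=b+\mu$.

Blowing up the centre of the projection gives $\PP_{\PP^N}(\OO(1)\oplus\OO^{\oplus k})$. The variety $X$ maps finitely and birationally onto the strict transform $X'$ of $X_1$. Since $q_a=2$, this is not the whole blow-up. So $X_1$ is a quadric, and $X'$ has class $(2-j)\xi+jG$ with $0\leq j\leq2$. Comparing the images and general fibres of $X'\to\PP^N$ and $f_2$ gives $j=\mu$. Then $-K_{X'}=a\xi+bG$, and $X\simeq X'$ by Lemma~\ref{lem:easy}(i).

\step{Case 3: $\mu=1$ and $l\geq3$.} The sheaf $\cF$ of Lemma~\ref{lem:long}(ii) has rank $a$ and $c_1(\cF)=q_a=2$. By \eqref{eq:l}, $\cF(-1)$ has two linearly independent sections. Apply Lemma~\ref{lem:easy}(ii). If the map $\OO(1)^{\oplus2}\to\cF$ is injective, then $\cF=\OO(1)^{\oplus2}\oplus\OO^{\oplus(a-2)}$. Otherwise $\cF=\cI(2)\oplus\OO^{\oplus(a-1)}$, where the ideal $\cI$ contains the ideal of a linear space $\Lambda$ of codimension two.

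Over a component of $V(\cI)$ of codimension $h$, the main component of $\PP(\cF)$ has fibres of dimension at least $h+a-2$. So $h\leq2$, and $\cI$ is $\OO$ or $\cI_\Lambda$.

In all three cases, $\cF$ is the quotient by $\OO$ of a split nef bundle $\cE$ of degree two. The variety $\PP(\cF)$ is a normal hypersurface of class $\xi$ in $\PP(\cE)$, and $X\simeq\PP(\cF)$.
\end{proof}

\subsection{Picard number three}

\begin{proposition}\label{prop:rho3}
If $s=3$ and some index is long, then $X$ is as in Theorem~\ref{thm:C}(c), (d) or (e).
\end{proposition}
\begin{proof}
Since $L^{a-\ee_i}=1$ for all $i$, we have $a(J)\leq\nu(J)$ for $J\neq E$. By Lemma~\ref{lem:mixed}(i), $v_{ii}\geq1$ if and only if $\nu(i)>a_i$.

Suppose that every long index $p$ has $\nu(p)\geq a_p+2$. Take one, and let $J$ be its closure. By \eqref{eq:mbounds}, $m(J)\geq\nu(p)-2>m_p$. So $J$ contains an index $i\neq p$ with $a_i\geq2$, and this index is long. By Lemma~\ref{lem:long}(i), both $\pm(L_i-L_p)$ are pseudo-effective, which is impossible.

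We may therefore assume that the index $3$ is long and $\nu(3)\in\{b,b+1\}$, where $b=a_3$. Put $G=L_3$ and $\cF_i=f_{3*}\OO_X(L_i)$, and let $F$ be a general fibre of $f_3$. Since $\nu(\{1,2\})=n>a_1+a_2$,
\begin{equation}\label{eq:some}
\nu(i)>a_i\quad\text{for some }i\in\{1,2\}.
\end{equation}

\step{Case 1: $\nu(3)=b+1$.} By \eqref{eq:some} and log-concavity, $v_{33}=1$. So $X_3\simeq\PP^{b+1}$ by \eqref{eq:box} and Lemma~\ref{lem:mindeg}. If $L_i$ is trivial on $F$, for $i=1$ or $2$, then $a_i+b\leq b+1$ and $m_i=0$. Hence $F\simeq\PP^{m_1}\times\PP^{m_2}$ by \ref{Q:prod}. Lemma~\ref{lem:long}(ii) applies to $\cF_1$ and $\cF_2$, and $c_1(\cF_i)=v_{i3}=1$.

If $H^0(\cF_i(-1))\neq0$, then $\cF_i=\OO(1)\oplus\OO^{\oplus m_i}$ by Lemma~\ref{lem:easy}(ii). Otherwise Lemma~\ref{lem:flat}(ii) shows that $H^0(\cF_i)$ injects into the space of sections on a general line, which has dimension $a_i+1$. Then $\cF_i$ is the cokernel of a map $\OO(-1)\to\OO^{\oplus(a_i+1)}$, and $\nu(i)\leq a_i$. By \eqref{eq:some}, we may assume that $\cF_1$ is of the first kind.

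Thus $\PP(\cF_2)$ is a normal hypersurface. It has class $\xi_2$ in $\PP(\cF_2\oplus\OO)$, or class $\xi_2+G$ in $\PP^{a_2}\times\PP^{b+1}$. The finite birational morphism $X\to\PP(\cF_1)\times_{\PP^{b+1}}\PP(\cF_2)$ is an isomorphism. This is case (c).

\step{Case 2: $\nu(3)=b$.} Here $X_3\simeq\PP^b$, and \ref{Q:two} applies to $F$. By Lemma~\ref{lem:flat} and \ref{Q:bundle}, the $\cF_i$ are bundles and $X_{i3}=\PP(\cF_i)$. The variety $X$ maps finitely and birationally onto a subvariety $X'$ of $\PP(\cF_1)\times_{\PP^b}\PP(\cF_2)$.

Suppose that $F$ is a $(1,1)$ hypersurface in $\PP^{a_1}\times\PP^{a_2}$, where $a_i=1$ is allowed. Then $X'$ has class $\xi_1+\xi_2+\beta G$. Computing intersections gives
\[c_1(\cF_i)=v_{ii},\qquad c_1(\cF_1)+c_1(\cF_2)+\beta=v_{12}=1.\]
By adjunction and Lemma~\ref{lem:easy}(i), $X\simeq X'$. For the form defined by $L^m$, the class $L_1-L_2$ is orthogonal to $G$, and $G^2=0$. So $v_{11}+v_{22}\leq2$. By Lemma~\ref{lem:flat}(iii), both bundles split. This is case (c).

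Otherwise, after reordering, $a_2\geq2$ and $F$ is the graph of a linear projection
\[\PP^{a_1+a_2-1}\dashrightarrow\PP^{N},\qquad N\geq a_2,\]
possibly an isomorphism. Then $X\to\PP(\cF_1)$ is birational, and $L_2$ pushes forward to $\xi_1-eG$ for some $e\in\ZZ$. This gives an injection $\cF_2(e)\to\cF_1$, and $X'$ is the graph of the associated projection. Pushing forward $-K_X$ gives $c_1(\cF_1)=1+a_2e$, so $e\geq0$. By Lemma~\ref{lem:easy}(ii),
\[c_1(\cF_2)+e(N+1-a_2)\leq1.\]

If $e=1$, then $N=a_2$, the bundle $\cF_2$ is trivial, and $\cF_1=\cF_2(1)\oplus\OO^{\oplus m_1}$. The graph $X'$ is the smooth variety in (d).

If $e=0$, then $\cF_1=\OO(1)\oplus\OO^{\oplus k}$. So $\PP(\cF_1)$ is the graph of the projection of $\PP^n$ given by $V'=H^0(\OO(1))\subset H^0(\cF_1)$. Put $V=H^0(\cF_2)$. If $\cF_2$ has a summand $\OO(1)$, then $V'\subset V$. If $\cF_2$ is trivial, injectivity gives $\dim(V\cap V')\leq1$. So $X'$ is a graph as in (e). Such graphs are normal, as we check in the proof of Proposition~\ref{prop:converse}. In both cases $X\simeq X'$.
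\end{proof}

\section{Verification of the examples}\label{sec:ex}

\begin{proposition}\label{prop:examples}
Let $B=\prod_{j=1}^t\PP^{d_j}$ and $A=\OO(h_1,\dots,h_t)$, with $h_j\geq1$ and $q(d_j+1)>2h_j$. Then $Y=C_{q,r}(B,A)$ is a klt Fano variety without projective-space factors, and
\[\rho(Y)=t+1,\qquad c_Y=2+\frac2q\Bigl(\sum h_j-1\Bigr).\]
The divisor $\ell K_Y$ is Cartier if and only if $q$ divides $2\ell$.
\end{proposition}
\begin{proof}
The variety $Y$ is a toric bundle with fibre $\PP(1,1,q,\dots,q)$, so it is klt. Its Picard group is freely generated by the tautological class $L$ and the hyperplane classes $H_j$, which are nef. The vertices of the fibres form a copy of $\PP^{r-2}\times B$, and $L$ is trivial on each $\{\mathrm{pt}\}\times B$. So $L$ and the $H_j$ freely generate the monoid of nef Cartier classes.

Each of the two weight-one coordinates defines a divisor $D$ with $qD\sim L-A$. Summing the toric boundary gives
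\[-K_Y\sim_\QQ\Bigl(r-1+\frac2q\Bigr)L+\sum_j\Bigl(d_j+1-\frac{2h_j}q\Bigr)H_j.\]
This proves ampleness and the formulas for $c_Y$ and the Cartier index.

A projective-space factor would give a generator $H$ of the monoid such that $-K_Y-(d+1)H$ is nef, where $d$ is the numerical dimension of $H$. The displayed coefficients exclude this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii),(iii)]
Let $\mathbb F_1$ be the blow-up of $\PP^2$ at a point. The product $\mathbb F_1^k$ is smooth and has no projective-space factor. It has Picard number $2k$ and nef complexity $k$. So the constant $4$ cannot be lowered, and the slope must be at least two.

Take $q=2\ell$ and all $h_j=1$ in Proposition~\ref{prop:examples}. Then $\ell K_Y$ is Cartier and $\rho(Y)=2+\ell(c_Y-2)$, with $t$ arbitrary. So the slope must be at least $\ell$.

For (iii), write $c=2+u/v$ with positive integers $u,v$. Given $t$, take $q=2tv$, integers $h_j\geq1$ with sum $tu+1$, and large $d_j$. Then $c_Y=c$ and $\rho(Y)=t+1$.
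\end{proof}

\begin{proposition}\label{prop:converse}
Every klt Fano variety $Y$ listed in Theorem~\ref{thm:C} has $c_Y\leq2$.
\end{proposition}
\begin{proof}
Put $n=\dim Y$. In case (a), add optimal decompositions of the factors. Case (f) is Proposition~\ref{prop:examples}.

Case (b) is clear if $\rho(Y)=1$. Otherwise form $\Pi\to W$ as in Proposition~\ref{prop:cayley}. Since $W$ is canonical, $K_\Pi\sim-(\dim W-1)\xi+\sum b_iD_i$ with $b_i\geq0$. Comparison with the first equivalence in \eqref{eq:cayley} gives $-K_Y\sim\sum(b_i+1)L_i$ and $\sum b_i=n-2$.

In case (c), adjunction gives
\[-K_Y=\sum(\operatorname{rk}\cE_i-e_i)\xi_i+\Bigl(N+1-\beta-\sum c_1(\cE_i)\Bigr)G.\]
The coefficients add up to $n+\rho(Y)-2$. In case (d), $-K_Y=(r+1)\xi+aH_1+bH_2$, with coefficient sum $n+1$.

In case (e), let $H,G,G'$ be the hyperplane classes of $\PP^n$ and of the two targets $\PP^N$ and $\PP^{N'}$. If $V'\subset V$, then $Y$ is a tower of projective bundles, and
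\[-K_Y=(n+1-N)H+(N-N')G+N'G'.\]
If $\dim(V\cap V')\leq1$, consider the fibre product over $\PP^n$ of the two blow-ups. Locally it is smooth or has an equation $x_1x_2=x_3x_4$ in a smooth variety. It is therefore normal and equal to $Y$. Adjunction gives
\[-K_Y=(n+1-N-N')H+NG+N'G'.\]
In both cases the coefficients are positive and add up to $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Remove all projective-space factors and take an optimal decomposition. By \eqref{eq:defect}, $|m|\geq n-2$. If $|m|\geq n-1$, Proposition~\ref{prop:cone} gives (f). These varieties are not Gorenstein, by Proposition~\ref{prop:examples}.

If $|m|=n-2$, then Lemma~\ref{lem:irred} and Propositions~\ref{prop:cayley}, \ref{prop:rho2} and~\ref{prop:rho3} give (a)--(e). These varieties are Gorenstein, by \cite[Theorem~1.2(iii)]{Wa} in case (a) and by Lemma~\ref{lem:irred} otherwise. The converse is Proposition~\ref{prop:converse}.
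\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} C.~Araujo and S.~Druel, \emph{On codimension 1 del Pezzo foliations on varieties with mild singularities}, Math. Ann. 360 (2014).
\bibitem{BB} V.~Batyrev and L.~Borisov, \emph{On Calabi--Yau complete intersections in toric varieties}, in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996.
\bibitem{BH} P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. 192 (2020).
\bibitem{E+} J.~Enwright, S.~Filipazzi, Y.~Gongyo, J.~Moraga, R.~Svaldi, C.~Wang and K.~Watanabe, \emph{Characterization of products of projective spaces via nef complexity}, arXiv:2512.13637.
\bibitem{Fn} O.~Fujino, \emph{A relative spannedness for log canonical pairs and quasi-log canonical pairs}, arXiv:2004.00205.
\bibitem{FG} O.~Fujino and Y.~Gongyo, \emph{On canonical bundle formulas and subadjunctions}, Michigan Math. J. 61 (2012).
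\bibitem{Ft1} T.~Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Adv. Stud. Pure Math. 10 (1987).
\bibitem{Ft2} T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. 155, 1990.
\bibitem{Go} Y.~Gongyo, \emph{Effective non-vanishing and Mukai type conjecture}, arXiv:2306.08841.
\bibitem{KO} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973).
\bibitem{K+} J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).
\bibitem{Li} D.~Li, \emph{On Fujita's advanced generalized Mukai conjecture}, arXiv:2611.05452.
\bibitem{Mg} J.~Moraga, \emph{Optimal complements of Fano varieties}, arXiv:2612.43297.
\bibitem{Mo} S.~Mori, \emph{Flip theorem and the existence of minimal models for 3-folds}, J. Amer. Math. Soc. 1 (1988).
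\bibitem{PSW} T.~Peternell, M.~Szurek and J.~A.~Wi\'sniewski, \emph{Numerically effective vector bundles with small Chern classes}, Lecture Notes in Math. 1507, Springer, 1992.
\bibitem{VdV} A.~Van de Ven, \emph{On uniform vector bundles}, Math. Ann. 195 (1972).
\bibitem{Wa} K.~Watanabe, \emph{Nef complexity of klt Fano varieties: the full spectrum and classification below two}, arXiv:2610.27676.
\end{thebibliography}
\end{document}
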